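\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large Quadratic superintegrability in a magnetic field on the plane and on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in a nonzero magnetic field in the Euclidean plane is shown to be quadratically superintegrable only if the field and the effective potential are constant. The result holds in both classical and quantum mechanics, for integrals of every type. In classical mechanics it extends to all Riemannian surfaces, whose curvature must then be constant. If the effective potential is constant, it also extends to classical integrals of any order. In quantum mechanics it extends to the surfaces of constant curvature, and it fails on every other surface with three independent Killing tensors.
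\end{abstract}

\section{Introduction}

This article determines when a charged particle moving on a surface can have two independent integrals of order at most two, in addition to its energy. The surface is connected and oriented, with metric $\lambda(dx^2+dy^2)$ in local coordinates and Gaussian curvature $K$. The Hamiltonian and the magnetic field are
\begin{equation}
H=\frac{1}{2\lambda}(\Pi_1^2+\Pi_2^2)+W,\qquad
\Omega=\frac{A_{1,y}-A_{2,x}}{\lambda},
\label{H}
\end{equation}
where $\Pi_1=p_x+A_1$, $\Pi_2=p_y+A_2$, and $W$ is the effective potential. In quantum mechanics $p_x=-i\hbar\partial_x$ and $p_y=-i\hbar\partial_y$. All functions are smooth, and integrals are real or Hermitian.

We call the system \emph{superintegrable} if near every point it has two second order integrals $X_1$, $X_2$ such that the leading parts of $H$, $X_1$, $X_2$ are linearly independent. This is a weak requirement. Where it fails, all integrals of order at most two are polynomials in $H$ and a single integral (Section 2.1).

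Without a magnetic field there are four families of superintegrable potentials in the plane \cite{FMSUW}. With a field, the standard example is the \emph{Landau system}, in which $K$, $\Omega$ and $W$ are constant. It is superintegrable because each of the three Killing vectors gives a first order integral.

Classical quadratic integrals in a magnetic field were studied in \cite{DGRW,MW}. B\'erub\'e and Winternitz \cite{BW} found that the quantum conditions differ from the classical ones. They showed that the Landau system is the only superintegrable one in the plane with $\Omega\ne0$, provided one integral is of cartesian or polar type. Recently Ekelchik and Marchesiello \cite{EM} reached the same conclusion in classical mechanics when one integral is parabolic and the other is parabolic, or elliptic in a special position. They pose the general case as an open question. We settle it here, in both mechanics.

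Section 2 gives the determining equations on an arbitrary surface. In Section 3 we prove that, on any surface, a classical superintegrable system with $\Omega\not\equiv0$ is a Landau system (Theorem 1). In Section 4 we prove the quantum statement for the plane, the sphere and the hyperbolic plane (Theorem 2). Section 5 uses operators of Ferapontov and Veselov \cite{FV} to identify all surfaces on which the quantum statement fails (Theorem 3). Section 6 treats classical integrals of arbitrary order when $W$ is constant (Theorem 4). Conclusions and remaining questions are collected in Section 7.

\section{Formulation of the problem}

Determining equations on a curved surface are known in other forms; see \cite{VY} and the work of Ferapontov, Fordy, Sayles and Veselov described there. We derive the form that we need. Throughout,
$$
z=x+iy,\qquad w=x-iy,\qquad K=-\frac2\lambda(\log\lambda)_{zw},\qquad
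\{f,g\}=f_zg_w-f_wg_z .
$$

\subsection{Classical mechanics}

Put $p=\frac12(\Pi_1-i\Pi_2)$. On the level $H=E$ we have $p\bar p=V$, where $V=\frac12\lambda(E-W)$. After a change of time the equations of motion are
$$
\dot z=\bar p,\qquad \dot p=V_z+\tfrac i2\lambda\Omega p .
$$
A real quadratic polynomial in the momenta can be written as
$$
X=ap^2+\bar a\bar p^2-i\kappa p+i\bar\kappa\bar p+\mu,\qquad \mu=m_0+m_1H .
$$
Collecting powers of $p$ in $\dot X=0$ on each energy level gives
\begin{equation}
\begin{gathered}
a_w=0,\qquad \kappa_w=a\lambda\Omega,\\
\mu_w=-2aV_z-a'V-\tfrac12\lambda\Omega\kappa,\qquad
(\kappa V)_z=(\bar\kappa V)_w .
\end{gathered}
\label{cl}
\end{equation}
The terms containing $E$ show that locally there are real functions $\tau$, $\psi$ with
\begin{equation}
\tau_w=a\lambda_z+\tfrac12a'\lambda,\qquad \psi_w=\lambda\kappa .
\label{tau}
\end{equation}
The existence of $\tau$ is the condition that $a$ come from a Killing tensor. Define
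$$
Lf=(a\lambda f_z)_z-(\bar a\lambda f_w)_w .
$$
The remaining content of \eqref{cl} is
\begin{gather}
(\psi_w/\lambda)_w=a\lambda\Omega,\qquad(\psi_z/\lambda)_z=\bar a\lambda\Omega,\label{A}\\
LW+\{W,\tau\}=\tfrac12\{\Omega,\psi\},\label{C}\\
\{W,\psi\}=0.\label{D0}
\end{gather}
Eq.~\eqref{A} implies $(\psi_{zw}/\lambda)_w=a\lambda\Omega_z+2\Omega\tau_w-\frac12K\psi_w$. Since $\psi_{zw}/\lambda$ is real, we obtain the compatibility condition
\begin{equation}
L\Omega+2\{\Omega,\tau\}=\tfrac12\{K,\psi\}.
\label{B}
\end{equation}
Under a holomorphic change of $z$, the functions $a$ and $\kappa$ transform as coefficients of $\partial_z^2$ and $\partial_z$, while $\tau$ and $\psi$ are scalars.

An index $j=1,2$ will refer to the integral $X_j$. If $a=0$, then $\tau$ is constant and the leading part of $X$ is a multiple of that of $H$. Superintegrability therefore means that the holomorphic functions $a_1$, $a_2$ are linearly independent over $\mathbb R$.

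A first order integral has a holomorphic leading coefficient $\xi$, and the symmetrized product of two such integrals has $a=\xi_1\xi_2$. Hence, if no independent pair $a_1$, $a_2$ exists, the integrals of order at most two lie in the span of $1,H,X$, or of $1,H,X,X^2$, for a single integral $X$. The same reasoning applies in quantum mechanics.

\subsection{Quantum mechanics}

Let $\nabla=\frac{i}{2\hbar}(\Pi_1-i\Pi_2)$ and $\bar\nabla=\frac{i}{2\hbar}(\Pi_1+i\Pi_2)$, so that $[\nabla,\bar\nabla]=F=\lambda\Omega/2\hbar$. The equation $H\Psi=E\Psi$ takes either of the forms
\begin{equation}
\nabla\bar\nabla\Psi=V_+\Psi,\qquad\bar\nabla\nabla\Psi=V_-\Psi,\qquad
V_\pm=\frac{\lambda}{2\hbar^2}\Big(W\pm\frac\hbar2\Omega-E\Big).
\label{S}
\end{equation}
Write the integral as
$$
X=a\nabla^2+\bar a\bar\nabla^2+b\nabla+\tilde b\bar\nabla+m_0+m_1H,\qquad
b=\frac{a_z}2+\frac\kappa\hbar,\quad \tilde b=\frac{\bar a_w}2-\frac{\tilde\kappa}\hbar,
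$$
and put $\mu=m_0+m_1E$. Then $[H,X]=0$ if and only if $(\nabla\bar\nabla-V_+)X\Psi$ vanishes for every $E$ once the mixed derivatives of $\Psi$ are removed using \eqref{S}. The third and second derivatives of $\Psi$ give
$$
a_w=0,\qquad\kappa_w=a\lambda\Omega,\qquad\tilde\kappa_z=\bar a\lambda\Omega .
$$
The lower order terms give
\begin{gather*}
\mu_w=bF-(aV_+)_z-aV_{-,z},\qquad
\mu_z=-\tilde bF-(\bar aV_-)_w-\bar aV_{+,w},\\
\mu_{zw}+(aV_{-,z}+bV_-)_z+(\bar aV_{+,w}+\tilde bV_+)_w=0 .
\end{gather*}
We substitute each of the first two equations into the third. It follows that $\mu$ exists locally if and only if, for both signs,
$$
\Big[aV_{\pm,z}+\Big(\frac{a'}2\mp\frac\kappa\hbar\Big)V_\pm\Big]_z=
\Big[\bar aV_{\pm,w}+\Big(\frac{\bar a'}2\mp\frac{\tilde\kappa}\hbar\Big)V_\pm\Big]_w .
$$
The terms containing $E$ again yield $\tau$ and $\psi$ as in \eqref{tau}, with $\psi_z=\lambda\tilde\kappa$. The other terms give
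$$
Lf+\{f,\tau\mp\psi/\hbar\}=0\qquad\text{for } f=W\pm\tfrac\hbar2\Omega .
$$
These equations and \eqref{A} remain true for the real part of $\psi$, so we take $\psi$ real. The sum of the two equations is \eqref{C}. By \eqref{B}, their difference is
\begin{equation}
\Big\{W-\frac{\hbar^2}4K,\psi\Big\}+\frac{\hbar^2}2\{\Omega,\tau\}=0 .
\label{D}
\end{equation}
Thus a Killing tensor is locally the leading part of a quantum integral if and only if \eqref{A}, \eqref{C} and \eqref{D} have a solution $\psi$. For $\lambda=1$ these are the equations of \cite{BW}.

\section{Classical superintegrability}

The main step is to show that $\psi_1$ and $\psi_2$ are functionally independent.

\begin{lemma}\label{indep}
Let $a_1$, $a_2$ be independent over $\mathbb R$. Suppose that \eqref{A}, \eqref{C} and \eqref{D0} hold for $j=1,2$ on an open set where $\Omega\ne0$. Then $\{\psi_1,\psi_2\}$ does not vanish identically on that set.
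\end{lemma}

\begin{proof}
Suppose that it does. We shrink the open set whenever necessary. Since $\kappa_{1,w}=a_1\lambda\Omega\not\equiv0$, we may assume $\kappa_1\ne0$. Then $d\psi_2=f\,d\psi_1$ and $\kappa_2=f\kappa_1$, where $f$ is a real function of $\psi_1$. Put $c=a_2-fa_1$. Differentiating $\kappa_2=f\kappa_1$ gives
$$
f_w\kappa_1=\lambda\Omega c .
$$
If $c\equiv0$, then $f$ is a real constant and $a_2=fa_1$, which is excluded. So we may assume $c\ne0$.

The function $c\kappa_1=a_2\kappa_1-a_1\kappa_2$ is holomorphic by \eqref{A}, and it transforms as a coefficient of $\partial_z^3$. Choose $z$ so that it equals $1$. Then
$$
\psi_{1,w}=\lambda/c,\qquad f_w=\lambda\Omega c^2 .
$$
The ratio $f_w/\psi_{1,w}=\Omega c^3$ is real. Multiplying $z$ by a cube root of unity, we can make $c$ real. Then $\psi_1$ and $f$ depend only on $x$, and by \eqref{D0} so does $W$. Moreover
\begin{equation}
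\lambda=\tfrac12\psi_1'c,\qquad\Omega=\frac{f'}{\psi_1'c^3},\qquad f'\psi_1'\ne0 .
\label{lo}
\end{equation}

Write $a_1=u+iv$. Both $v$ and $\operatorname{Im}a_2=fv$ are harmonic, so $2f'v_x+f''v=0$. Hence $v=s(x)g'(y)$ for some function $g$, with $s=|f'|^{-1/2}$. If $g'\equiv0$, then $a_1$ and $a_2$ are real constants, so we may assume $g'\ne0$. The Cauchy--Riemann equations give $c_x=-f'u$ and $c_y=-f'v$. Therefore
$$
c=c_0(x)-f'(x)s(x)\,g(y).
$$
It follows that $c$, $\lambda$ and $u$ are polynomials of degree at most one in $g$, with coefficients depending on $x$.

By \eqref{lo}, eq.~\eqref{C} for $j=1$ reads
$$
\tfrac12v\lambda W''+\big(v\lambda_x-u\lambda_y+\tfrac32v_x\lambda\big)W'
=-\frac{3f'^2s\,g'}{4c^4}.
$$
The left side is $g'$ times a polynomial in $g$. Thus, for fixed $x$, a polynomial in $g$ multiplied by $c^4$ is a nonzero constant. This is impossible, because $c$ has degree exactly one in $g$.
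\end{proof}

Now consider a superintegrable system. By Lemma~\ref{indep}, the points where $d\psi_1$ and $d\psi_2$ are independent are dense in the set where $\Omega\ne0$. Near such a point \eqref{D0} gives $dW=0$. Then \eqref{C} gives $d\Omega=0$, and \eqref{B} gives $dK=0$. By continuity these three equations hold wherever $\Omega\ne0$. In particular $\Omega$ is locally constant on that set, so the set is closed as well as open. We have proved the following.

\begin{theorem}
On any connected surface, a classical system \eqref{H} with $\Omega\not\equiv0$ is superintegrable if and only if $K$, $\Omega$ and $W$ are constant.
\end{theorem}

\section{Quantum superintegrability for constant curvature}

Let $K$ be constant and let the quantum system be superintegrable. We shall prove that $\Omega$ is constant. Suppose that it is not, and start from a small open set on which $d\Omega\ne0$.

Eq.~\eqref{D} no longer forces $W$ to be constant. Instead, we continue $\Omega$ analytically and show that the nonlinear equations forbid every singularity allowed by the linear ones.

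\subsection{The linear equations}

In standard coordinates $\lambda=\ell^{-2}$, where $\ell=1$ for $K=0$ and $\ell=\frac12(1+Kzw)$ otherwise. It is a classical fact that on these surfaces every Killing tensor is a quadratic form in the Killing vectors. So the $a_j$ are polynomials. For $K=0$ they have degree at most two, and the coefficient of $z^2$ is real.

Put $u_j=\ell\psi_j$ and $\Phi=\ell^{-3}\Omega$. Since $\ell$ is linear in each variable, \eqref{A} becomes
\begin{equation}
u_{j,ww}=a_j\Phi,\qquad u_{j,zz}=\bar a_j\Phi,
\label{u}
\end{equation}
and consequently
\begin{equation}
(a_j\Phi)_{zz}=(\bar a_j\Phi)_{ww},\qquad j=1,2.
\label{Phi}
\end{equation}
The polynomial
$$
\Delta=a_1(z)\bar a_2(w)-a_2(z)\bar a_1(w)
$$
is not zero. Where $\Delta\neq0$, eq.~\eqref{Phi} expresses $\Phi_{zz}$ and $\Phi_{ww}$ through $\Phi$, $\Phi_z$ and $\Phi_w$. Hence the components of
$$
Y=(\Phi,\Phi_z,\Phi_w,\Phi_{zw})
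$$
and the functions $u_j,u_{j,z},u_{j,w},u_{j,zw}$ satisfy a closed linear Pfaffian system. Its coefficients are rational, with poles only on $\Delta=0$. These functions are therefore analytic. From now on $z$ and $w$ are independent complex variables, and the solution continues along every path that avoids $\Delta=0$.

The determining equations keep their form under separate changes of $z$ and $w$. They also allow complex linear combinations of $X_1$ and $X_2$. For $K\ne0$ we replace $w$ by $-1/(Kw)$, after which $\ell$ is a constant multiple of $z-w$. The Killing vectors become $q(z)\partial_z+q(w)\partial_w$ with $\deg q\le2$. So $\bar a_j$ is now the same polynomial as $a_j$, of degree at most four, and we count $\infty$ as a zero of order $4-\deg a_j$. This normal form is preserved when one M\"obius transformation is applied to both $z$ and $w$.

\subsection{Elimination of the potential}

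Let $D_1$, $D_2$ be commuting vector fields, and define $J$ by
$$
\{f,g\}=J\,(D_1f\,D_2g-D_2f\,D_1g).
$$
Write $Df$ for the column $(D_1f,D_2f)^T$. Let $M$ be the matrix with rows $(D_2\psi_j,-D_1\psi_j)$, and $N$ the matrix with rows $(D_2\tau_j,-D_1\tau_j)$. Let $\mathcal L$ be a first order matrix operator in $D_1,D_2$ such that
$$
(\mathcal L\,Df)_j=J^{-1}\big(L_jf+\{f,\tau_j\}\big).
$$
Eqs.~\eqref{C} and \eqref{D} become
\begin{equation}
M\,D\Omega=2\mathcal L\,DW,\qquad M\,DW=-\tfrac12\hbar^2N\,D\Omega .
\label{MN}
\end{equation}
If $\det M\not\equiv0$ on one branch, the same holds on all branches. The second equation then continues $dW$ meromorphically, and on every branch
\begin{equation}
D\Omega=-\hbar^2M^{-1}\mathcal L\,\big(M^{-1}N\,D\Omega\big).
\label{fix}
\end{equation}

We shall read this identity in fields of Laurent series, or of rational functions, in one variable. In each case there is a degree that $D_1$ and $D_2$ do not increase. The degree of a matrix or an operator is the largest degree of its coefficients.

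\begin{lemma}\label{deg}
If $\det M\not\equiv0$ and $2\deg M^{-1}+\deg\mathcal L+\deg N<0$, then $\Omega$ is constant.
\end{lemma}

\begin{proof}
Otherwise the right side of \eqref{fix} has smaller degree than the left side.
\end{proof}

\subsection{Case 1: $a_2/a_1$ is not constant}

This is always the case for $K\ne0$, because $\Delta\not\equiv0$. Put $\zeta=a_2/a_1$ and $\bar\zeta=\bar a_2/\bar a_1$. Both are nonconstant.

\medskip\noindent
\emph{Step 1: meromorphic continuation.}
Let $Z$ be $\mathbb C$ with the common zeros of $a_1,a_2$ removed, and define $Z'$ in the same way from $\bar a_1,\bar a_2$. By \eqref{u},
$$
P=a_1u_2-a_2u_1=p_0(z)+wp_1(z),\qquad
Q=\bar a_1u_2-\bar a_2u_1=q_0(w)+zq_1(w).
$$
For $z\in Z$ the polynomial $\Delta(z,\cdot)$ is not zero. So every path in $Z$ lifts, up to reparametrization, to a path avoiding $\Delta=0$. Thus $p_0,p_1$ are holomorphic on the universal cover $\tilde Z$, and likewise $q_0,q_1$ on $\tilde Z'$. The identity
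\begin{equation}
\Delta\,u_j=\bar a_jP-a_jQ
\label{PQ}
\end{equation}
extends $u_j$, and hence $\Phi$, meromorphically to $\tilde Z\times\tilde Z'$.

\medskip\noindent
\emph{Step 2: $\Omega$ has no poles there.}
Let $C$ be a component of $\Delta=0$ in $\tilde Z\times\tilde Z'$. It is not a line $z=\mathrm{const}$ or $w=\mathrm{const}$. At a generic point of $C$ the functions $\zeta$, $\bar\zeta$ are local coordinates, and $\Delta=a_1\bar a_1(\bar\zeta-\zeta)$ has a simple zero. By \eqref{PQ} and \eqref{u}, the pole of $u_j$ along $C$ has order at most one, and that of $\Phi$ has order at most three. If $\ell=0$ on $C$, then $\Omega=\ell^3\Phi$ is holomorphic along $C$.

Otherwise put $\rho=\zeta-\bar\zeta$ and $s=\frac12(\zeta+\bar\zeta)$, and write
$$
\psi_j=r_j(s)/\rho+O(1).
$$
The terms of order $\rho^{-3}$ in \eqref{A} show that $(r_1,r_2)$ is proportional to $(a_1,a_2)$ on $C$. Hence $r_2=sr_1$.

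Take $D_1=\rho\partial_\rho$ and $D_2=\partial_s$, so that $J=1/\rho$, and let the degree be the order of the pole in $\rho$. Then $\deg N\le0$, $\deg\mathcal L\le1$ and $\deg M\le 1$, while
$$
\det M=-r_1^2\rho^{-2}+O(\rho^{-1}).
$$
If $r_1\not\equiv0$, then $\deg M^{-1}=-1$ and Lemma~\ref{deg} gives a contradiction. So $\psi_j$ and $\Omega$ are holomorphic along $C$.

\medskip\noindent
\emph{Step 3: simple common zeros.}
Suppose that $a_1(0)=a_2(0)=0$ and $a_1'(0)\ne0$. Consider any branch near $(0,w_0)$, with $w_0$ generic. There $\Delta$ is $z$ times a unit. On solving \eqref{Phi}, we find that the coefficients in $\Phi_{ww}$ are holomorphic and those in $\Phi_{zz}$ have at most simple poles. Hence $zY_z=BY$ with $B$ holomorphic, and the singularity is regular. Thus $\Phi$ is a finite sum of terms $z^\sigma(\log z)^k$ times holomorphic functions.

The part of \eqref{Phi}, $j=1$, of lowest order in $z$ is $a_1'(0)z^{-1}\theta(\theta+1)$, where $\theta=z\partial_z$. The exponents are therefore $-1$ and $0$, and the Frobenius recursion gives
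$$
\Phi=\frac{\omega(w)}z+\Phi_0+\Phi_1\log z .
$$
Here $\Phi_0$, $\Phi_1$ are holomorphic, and $\Phi_1=0$ if $\omega=0$. Integrating $u_{j,zz}=\bar a_j\Phi$, we obtain
$$
u_j=u_j^0+u_j^1\log z,\qquad u_j^1=z\,\bar a_j\omega+O(z^2),
$$
with $u_j^0$, $u_j^1$ holomorphic. After $n$ turns around $z=0$, the functions $\psi_j$ and $\Omega$ become
$$
\psi_j+2\pi in\,u_j^1/\ell,\qquad \Omega+2\pi in\,\ell^3\Phi_1 .
$$

Suppose that $\omega\not\equiv0$. Since $\bar\zeta$ is not constant, $\{u_1^1/\ell,u_2^1/\ell\}\not\equiv0$. Take $D_1=\partial_z$ and $D_2=\partial_w$. Eq.~\eqref{fix} is rational in $n$ and holds for infinitely many integers $n$, so it holds identically in $n$. For the degree in $n$ we have $\deg M^{-1}=-1$, $\deg\mathcal L\le0$ and $\deg N\le0$. Lemma~\ref{deg} again gives a contradiction. Hence $\omega=0$, and $\Phi$, $u_j$ extend holomorphically across $z=0$. The same argument applies to $w$.

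We conclude that, if all finite common zeros are simple, there is no monodromy. By Hartogs' theorem $\Omega$ is then entire on $\mathbb C^2$, and the $u_j$ are single valued and holomorphic off $\ell=0$.

\medskip\noindent
\emph{Step 4: reduction to polynomials.}
Let $K\ne0$, and suppose that $a_1,a_2$ have no multiple common zero on the Riemann sphere. Then the last conclusion holds whichever point is sent to $\infty$. So $\Omega$ is holomorphic on $\mathbb P^1\times\mathbb P^1$ and is constant, a contradiction.

If there is a multiple common zero, we send it to $\infty$. For every $K$ we are thus left with $d_j=\deg a_j\le2$. Any finite common zero is then simple, because $\zeta$ is not constant. So $\Omega$ is entire.

Take linear combinations of the integrals, real ones if $K=0$. We can arrange either that $d_1\ne d_2$, or that $K=0$ and the leading coefficients of $a_1,a_2$ have a nonreal ratio. In both cases $\Delta$ has total degree $d_1+d_2$.

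Consider the lines $(z,w)=(tz_0,tw_0)$. Here $(z_0,w_0)$ ranges over a small ball on whose closure the top degree parts of $\Delta$ and $\ell$ do not vanish. In the expressions for $\Phi_{zz}$ and $\Phi_{ww}$, the coefficients of $\Phi_z,\Phi_w$ are $O(t^{-1})$ and those of $\Phi$ are $O(t^{-2})$. Each differentiation of these coefficients gains a factor $t^{-1}$. Hence
$$
\hat Y=(\Phi,\,t\Phi_z,\,t\Phi_w,\,t^2\Phi_{zw})
$$
satisfies $t\,d\hat Y/dt=\hat B\hat Y$, with $\hat B$ uniformly bounded for large $|t|$. By Gronwall's inequality, $\Omega$ grows at most like a fixed power of $|t|$ on these lines. By Cauchy's estimates, its homogeneous Taylor components of large degree vanish on the ball. So $\Omega$ is a polynomial.

\medskip\noindent
\emph{Step 5: behaviour at infinity.}
Interchanging $z$ and $w$ if necessary, we may assume that $\Omega$ depends on $z$. Expand at $z=\infty$:
$$
\Phi=\omega(w)z^\sigma+\dots,\qquad\omega\not\equiv0 .
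$$
Here $\sigma\ge1$ if $K=0$, and $\sigma\ge-2$ if $K\ne0$. Since $u_j$ is single valued, $u_{j,zz}=\bar a_j\Phi$ has no terms in $z^{-1}$ or $z^{-2}$. So $\sigma\ge0$ in both cases, and
$$
\psi_j=c\,\bar a_j(w)\omega(w)z^e+\dots
$$
with a constant $c\neq0$. The exponent is $e=\sigma+2$ if $K=0$, and $e=\sigma+1$ if $K\ne0$.

Take $D_1=z\partial_z$ and $D_2=\partial_w$, so that $J=1/z$, and use the degree in $z$. Since $\bar\zeta$ is not constant, the leading coefficient of $M$ is invertible and $\deg M^{-1}=-e$. From \eqref{tau} and $d_j\le2$, both $\deg N$ and $\deg\mathcal L$ are at most $1+\deg\lambda$. This bound equals $1$ if $K=0$ and $-1$ if $K\ne0$, so it is less than $e$. Lemma~\ref{deg} gives a contradiction, which disposes of Case 1.

\subsection{Case 2: $a_2/a_1$ is constant}

Now $K=0$ and the constant is not real. The coefficients of $z^2$ are real, so they vanish. After a translation and real linear combinations, $(a_1,a_2)$ is $(1,i)$ or $(z,iz)$.

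For $(1,i)$ the $\tau_j$ are constant, so \eqref{D} reduces to \eqref{D0}. The argument of Section 3 shows that $\Omega$ is constant.

For $(z,iz)$ we pass to complex combinations with $(a_1,\bar a_1)=(z,0)$ and $(a_2,\bar a_2)=(0,w)$. Eqs.~\eqref{Phi} and \eqref{u} give
\begin{gather*}
\Omega=\gamma+\frac\beta w+\frac{\bar\beta}z+\frac\alpha{zw},\qquad(\alpha,\beta)\ne(0,0),\\
\psi_1=(\alpha+\beta z)w\log w+\tfrac12(\bar\beta+\gamma z)w^2+\dots,\\
\psi_2=(\alpha+\bar\beta w)z\log z+\tfrac12(\beta+\gamma w)z^2+\dots,
\end{gather*}
where the dots are linear combinations of $1,z,w,zw$. After $n$ turns around $z=0$, the only change is that $\psi_2$ gains $2\pi in\,k$, with $k=(\alpha+\bar\beta w)z$.

We have $\{\psi_1,k\}\not\equiv0$. Indeed, the coefficient of $\log w$ in this bracket is $-\alpha(\alpha+\beta z+\bar\beta w)$, and for $\alpha=0$ the bracket contains the term $-|\beta|^2zw$. Therefore $\det M$ has degree one in $n$, and the second equation \eqref{MN} shows that $DW$ has degree at most zero. The terms of degree one in the first equation \eqref{MN} then require $\{\Omega,k\}=0$. However,
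$$
\{\Omega,k\}=\frac{(\alpha+\bar\beta w)(\alpha+\beta z-\bar\beta w)}{zw^2}\not\equiv0 .
$$

Both cases are thus impossible, and $\Omega$ is constant. Eq.~\eqref{D} now reduces to \eqref{D0}. If $\Omega\ne0$, Lemma~\ref{indep} shows that $W$ is constant as well. The result of this section is the following.

\begin{theorem}
On a connected surface of constant curvature, and in particular in the Euclidean plane, a quantum system \eqref{H} with $\Omega\not\equiv0$ is superintegrable if and only if $\Omega$ and $W$ are constant.
\end{theorem}

\section{Quantum superintegrability for variable curvature}

Ferapontov and Veselov \cite{FV} observed that the operator with
\begin{equation}
\Omega=\hbar K,\qquad W=\tfrac12\hbar^2K
\label{FV}
\end{equation}
is intertwined with the Laplace--Beltrami operator and inherits its integrability. Their construction gives integrals of order four. They remark, for the ellipsoid, that an integral of order two also exists. We check that this is so for every Killing tensor.

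By \eqref{tau}, $(\tau_w/\lambda)_w=-\frac12a\lambda K$. So $\psi=-2\hbar\tau$ solves \eqref{A} with $\Omega=\hbar K$. Its consequence \eqref{B} becomes
$$
LK+3\{K,\tau\}=0 .
$$
For the choice \eqref{FV} this is exactly \eqref{C}, while \eqref{D} holds identically. Hence every Killing tensor is locally the leading part of an integral of \eqref{FV}.

Conversely, the leading parts of $H$, $X_1$, $X_2$ are always Killing tensors. Combining these facts with Theorem 2, we obtain:

\begin{theorem}
A connected surface carries a superintegrable quantum system with a nonconstant magnetic field if and only if its curvature is not constant and it has, near every point, three linearly independent Killing tensors of rank two, the metric included.
\end{theorem}

These are the surfaces studied by Koenigs \cite{Ko}; they include the Darboux spaces \cite{KKMW}. A simple example is $\lambda=x$ on $x>0$, with $a_1=1$, $a_2=i$ and
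$$
\Omega=\frac{\hbar}{2x^3},\qquad W=\frac{\hbar^2}{4x^3}.
$$

The operators \eqref{FV} are not the only examples. On the strip $0<y<1$ take
$$
\lambda=\frac1{y^2}-1,\qquad
\Omega=\frac{2\hbar y^3}{(1-y^2)^3},\qquad
W=\frac{\hbar^2(3y^4+6y^2-1)}{8(1-y^2)^3}.
$$
Here $K=(3y^2-1)/(1-y^2)^3$, so $\Omega$ is not a multiple of $K$. Translation in $x$ gives a first order integral, whose square has constant $a$. A second integral has
$$
a=z,\qquad\tau=-x(1+y^{-2}),\qquad\psi=4\hbar x/y,
$$
as one verifies by substitution into \eqref{tau}, \eqref{A}, \eqref{C} and \eqref{D}.

\section{Classical integrals of higher order}

Theorem 1 does not extend to integrals of arbitrary order, even in the plane. For $x>0$ the Hamiltonian $H=\frac12(p_x^2+p_y^2)+\sqrt x\,p_y$ has $\Omega=-1/(2\sqrt x)$ and $W=-x/2$. It has the independent integrals $p_y$ and
$$
yp_y^3+2\sqrt x\,p_xp_y^3+\tfrac23p_x^3p_y^2+2xp_xp_y^2+\tfrac43\sqrt x\,p_x^3p_y+\tfrac4{15}p_x^5 .
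$$

The restriction on the order can be dropped when $W$ is constant, that is, for magnetic geodesic flows. Superintegrability of such flows is one of the topics of the problem list \cite{BKM}, which records the result for two linear integrals.

The idea is that a slow particle drifts along the level curves of $\Omega$, or along those of $K$ if $\Omega$ is constant. Asselle and Benedetti \cite{AB} used this drift to prove the rigidity of systems whose orbits are all closed at low energies; see also \cite{KP} for surfaces of revolution.

\begin{theorem}
Let $W$ be constant and $\Omega\not\equiv0$ on a connected surface. Suppose that the classical system has integrals $F_1$, $F_2$, polynomial in the momenta, with $dH\wedge dF_1\wedge dF_2\ne0$ on a dense set. Then $\Omega$ and $K$ are constant.
\end{theorem}

\begin{proof}
Let $r$ be the speed and $\vartheta$ the direction of the velocity. The flow is generated by $r(\eta_++\eta_-)-\Omega\partial_\vartheta$. Here $\eta_\pm$ are the operators of Guillemin and Kazhdan \cite{GK}:
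\begin{align*}
\eta_+(fe^{ik\vartheta})&=\lambda^{(k-1)/2}(\lambda^{-k/2}f)_z\,e^{i(k+1)\vartheta},\\
\eta_-(fe^{ik\vartheta})&=\lambda^{-(k+1)/2}(\lambda^{k/2}f)_w\,e^{i(k-1)\vartheta}.
\end{align*}
Work on an open set where $\Omega\ne0$. Call a formal series $I=\sum_{n\ge0}r^nI_n(x,y,\vartheta)$ a formal integral if the generator annihilates it. Then $I_0=f(x,y)$, and the Fourier components $I_n^k$ of $I_n$ satisfy
\begin{equation}
ik\Omega\,I_{n+1}^k=\eta_+I_n^{k-1}+\eta_-I_n^{k+1}.
\label{rec}
\end{equation}
In particular $I_1^{\pm1}=\mp i\Omega^{-1}\eta_\pm f$. Eq.~\eqref{rec} with $n=1$, $k=0$ then gives $\{f,\Omega\}=0$.

If $\Omega$ is constant, we find further that
$$
I_2^{\pm2}=-\frac{\eta_\pm^2f}{2\Omega^2},\qquad
I_3^{\pm1}=\mp\frac i\Omega\big(\eta_\pm I_2^0+\eta_\mp I_2^{\pm2}\big).
$$
The operators $\eta_+\eta_-$ and $\eta_-\eta_+$ agree on $I_2^0$. So \eqref{rec} with $n=3$, $k=0$ gives $(\eta_-^2\eta_+^2-\eta_+^2\eta_-^2)f=0$. Direct computation yields
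$$
\lambda\,\eta_-^2\eta_+^2f=(f_{zw}/\lambda)_{zw}+\tfrac12(Kf_z)_w,
$$
and the same formula with $z$ and $w$ interchanged for $\eta_+^2\eta_-^2$. Hence $\{f,K\}=0$.

Suppose that the theorem is false. Then there is an open set on which $\Omega\ne0$ and either $d\Omega\ne0$, or $\Omega$ is constant and $dK\ne0$. On it, the terms $I_0$ of any two formal integrals are functionally dependent.

The integral $F_1$ is a polynomial in $r$ whose coefficients are not all constant on this set. Subtract the terms that precede the first nonconstant coefficient, and divide by the appropriate power of $r$. This gives an integral $I$, polynomial in $r$, with $I_0$ nonconstant. Restrict to a small coordinate rectangle in which $I_0$ is one of the coordinates.

There the term of $F_2$ of order $r^0$ is $g_0(I_0)$ for some smooth function $g_0$. Expanding $g_0(I)$ in powers of $r$, we see that $(F_2-g_0(I))/r$ is again a formal integral. Repeating this step gives $F_2=\sum_nr^ng_n(I)$ as a formal series. So $dr\wedge dI\wedge dF_2$ vanishes to all orders in $r$. Being polynomial in $r$, it vanishes identically. Hence $dH\wedge dF_1\wedge dF_2=0$ over the rectangle, a contradiction.
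\end{proof}

\section{Conclusions}

The Landau system is the only quadratically superintegrable system with a nonzero magnetic field in the Euclidean plane, whether classical or quantum. This removes the restrictions on the integrals made in \cite{BW,EM}. The proofs are local, so they also exclude fields with singularities and integrals that are multivalued.

Beyond the plane, the two mechanics compare as follows.

1. In classical mechanics the Landau systems are the only examples on any surface. For constant $W$ this remains true for polynomial integrals of every order. For nonconstant $W$ it does not.

2. In quantum mechanics the Landau systems are the only examples on the sphere and the hyperbolic plane.

3. Every surface of nonconstant curvature with three independent Killing tensors carries a quantum example with a nonconstant field. By Theorem 1, no classical system with a nonzero field is superintegrable on such a surface.

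We have determined the surfaces that carry these purely quantum systems, but we have not listed all the systems on them. The last example of Section 5 shows that the list is longer than \eqref{FV}. We have also not classified the systems with just one parabolic or elliptic integral, and we do not know whether Theorem 4 has a quantum counterpart.

\begin{thebibliography}{99}

\bibitem{FMSUW} J. Fri\v s, V. Mandrosov, Ya. A. Smorodinsky, M. Uhl\'\i\v r and P. Winternitz, On higher symmetries in quantum mechanics, Phys. Lett. 16 (1965) 354.

\bibitem{DGRW} B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, Integrable Hamiltonian systems with velocity-dependent potentials, J. Math. Phys. 26 (1985) 3070.

\bibitem{MW} E. McSween and P. Winternitz, Integrable and superintegrable Hamiltonian systems in magnetic fields, J. Math. Phys. 41 (2000) 2957.

\bibitem{BW} J. B\'erub\'e and P. Winternitz, Integrable and superintegrable quantum systems in a magnetic field, J. Math. Phys. 45 (2004) 1959; arXiv:math-ph/0311051.

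\bibitem{EM} T. Ekelchik and A. Marchesiello, Superintegrable 2D systems in magnetic fields with a parabolic type integral, Open Commun. Nonlinear Math. Phys. 6 (2026), ocnmp:18305; arXiv:2604.20465.

\bibitem{FV} E. V. Ferapontov and A. P. Veselov, Integrable Schr\"odinger operators with magnetic fields: factorisation method on curved surfaces, J. Math. Phys. 42 (2001) 590; arXiv:math-ph/0007034.

\bibitem{VY} A. P. Veselov and Y. Ye, Integrable generalisations of Dirac magnetic monopole, arXiv:2006.06304.

\bibitem{Ko} G. Koenigs, Sur les g\'eod\'esiques \`a int\'egrales quadratiques, note in G. Darboux, Le\c cons sur la th\'eorie g\'en\'erale des surfaces, Vol. IV, Gauthier-Villars, Paris, 1896.

\bibitem{KKMW} E. G. Kalnins, J. M. Kress, W. Miller Jr. and P. Winternitz, Superintegrable systems in Darboux spaces, arXiv:math-ph/0307039.

\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.

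\bibitem{AB} L. Asselle and G. Benedetti, Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems, arXiv:2003.09141.

\bibitem{KP} E. A. Kudryavtseva and S. A. Podlipaev, Superintegrable Bertrand magnetic geodesic flows, arXiv:2001.05067.

\bibitem{GK} V. Guillemin and D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980) 301.

\end{thebibliography}

\end{document}
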